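\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\myqed}{\hfill$\Box$\medskip}

\begin{document}
\title{Optimal Unitary Precoding for Gaussian Erasure Channels:\\ Water-Filling of Channel Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian vector with prescribed covariance eigenvalues is rotated by a unitary precoder, and each coordinate is then either erased or observed in Gaussian noise. \"Oz\c{c}elikkale, Y\"uksel and Ozaktas asked which precoder minimizes the average minimum mean-square error (MMSE). We solve this problem, in the limit of long blocks, for sources whose rank lies below an explicit threshold. The nonzero eigenvalues, the noise level and the erasure rate are arbitrary. The optimal precoder does not spread the source over all coordinates. It gives each eigenvalue a separate set of coordinates, whose size follows a closed-form water-filling rule. In this regime every DFT-like precoder is strictly suboptimal unless the nonzero eigenvalues are equal, and a Haar precoder can lose an arbitrarily large factor. The converse holds at every block length. It comes from an inequality that charges each source component an additive cost in channel dimensions.

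We also solve the problem for all spectra with at most three distinct eigenvalues, and show that Haar precoding is optimal exactly when there are at most two. For an arbitrary spectrum we find the optimum among self-averaging precoders. The converse further gives an asymptotically optimal eigenvalue lower bound on Gaussian process learning curves.
\end{abstract}

\section{Introduction}

\subsection{System Model and Formulation of the Problem}
Let $w\in\mathbb C^N$ be a zero-mean proper Gaussian vector with covariance $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$, where $\lambda_1\ge\dots\ge\lambda_N\ge0$. The receiver observes $H$ and
\begin{equation}
y=Hx+z,\qquad x=Uw .
\end{equation}
Here $U$ belongs to the unitary group $\mathbb U^N$, and $H=\diag(\delta_i)$ has i.i.d.\ Bernoulli entries with mean $p\in(0,1)$. We write $q=1-p$. The noise $z$ is white and Gaussian, and $w,H,z$ are independent. We normalize the noise variance to one, so each $\lambda_k$ is a signal-to-noise ratio (SNR). The performance of $U$ is
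\[
J(U)=\E\,\|w-\E[w\,|\,y,H]\|^2 .
\]
Problem P1 of \cite{OYO} asks for the minimum of $J(U)$. We consider it for $m$ independent copies of the source that are precoded jointly.

\medskip\noindent
{\bf Problem (Best Unitary Precoder for Long Blocks):} Determine
\begin{equation}
J_\infty(\Lambda)=\lim_{m\to\infty}\frac1m\min_{U\in\mathbb U^{mN}}J(U),
\end{equation}
where the source covariance is $\Lambda\otimes I_m$, and find precoders that approach it.
\medskip

Direct sums of precoders show that the minimum is subadditive in $m$. Hence the limit exists and equals the infimum over $m$.

\subsection{Literature Review and Main Contributions}
For the erasure channel, \cite{OYO} derives first order optimality conditions and solves the rank one case. It also gives an example with $N=3$ in which the discrete Fourier transform (DFT) is beaten by a very small margin. The general problem is left open there. The capacity of the channel is studied in \cite{TVCS}, and optimal linear coding without erasures in \cite{LP}.

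When the nonzero eigenvalues are equal, the problem is one of frame design \cite{GKK}. Haar and randomly restricted DFT frames then lead to the MANOVA law \cite{Wachter,Farrell}. The universality and optimality of this law are the subject of \cite{HZG,HGMZ}. Our bounds reduce to the MANOVA value for such flat spectra, and we claim no novelty for that special case. Our subject is unequal eigenvalues, for which the answer has a different form.

The converse uses leave-one-out identities. Mourtada \cite{Mourtada} combined such identities with convexity to obtain distribution-free lower bounds on the expected inverse trace of a sample covariance matrix. Lemma~\ref{lem:main} with a scalar parameter $\beta$ is an argument of that kind. The new step is to let $\beta$ be a matrix and to control the resulting commutator, which separates the source components. The additive costs obtained in this way resemble the effective bandwidths of Tse and Hanly \cite{TH}, but they bound every precoder and not only a random ensemble.

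\medskip\noindent
{\bf Contributions of the paper.}
\begin{itemize}
\item We prove a dimension inequality that holds for every $N$ and every $U$ (Theorem~\ref{thm:dim}).
\item We determine $J_\infty$ and the optimal precoders for sources with a low number of degrees of freedom (Theorem~\ref{thm:wf}). This is the main result. It shows that DFT-like precoders lose an amount proportional to the block length (Corollary~\ref{cor:dft}).
\item We extend the converse to power-constrained linear encoders and to learning curves (Corollaries~\ref{cor:lin} and~\ref{cor:gp}).
\item We determine $J_\infty$ for all spectra with at most three distinct eigenvalues, and characterize the spectra for which Haar precoding is optimal (Theorems~\ref{thm:three} and~\ref{thm:haar}).
\item For every spectrum we determine the optimum among self-averaging precoders (Theorem~\ref{thm:gen}). We do not remove this restriction in general.
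\end{itemize}

\subsection{Motivation}
The high probability guarantees in \cite{OYO} are best for \emph{DFT-like} matrices, whose entries all have the same modulus. This suggests that one should spread every component over every coordinate, and that the counterexample of \cite{OYO} is an effect of small dimension. Our results show otherwise. Full spreading makes all components compete for the same unerased coordinates. A precoder that keeps them apart can choose how much redundancy each one receives.

\subsection{Preliminaries and Notation}
We write $e_i$ for the unit vectors, $u_k$ for the columns of $U$, $[X,Y]=XY-YX$, and $\|\cdot\|_F$ for the Frobenius norm. Put
\[
b_k=1+\lambda_k,\qquad B=U\diag(b_k)U^\dagger,\qquad S=\{i:\delta_i=1\}.
\]
Let $R_S$ be the inverse of the principal submatrix $B_{SS}$, padded with zeros. Let $\bar R=\E R_S$ and $\pi_k=b_k\,u_k^\dagger\bar Ru_k$. The error covariance of $x$ is $K-KR_SK$ with $K=B-I$, and $\tr BR_S=|S|$. Therefore
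\begin{equation}\label{eq:Jpi}
J(U)=\sum_k\Big(\lambda_k-\frac{\lambda_k^2}{b_k}\pi_k\Big),\qquad \sum_k\pi_k=pN .
\end{equation}

Define the leave-one-out variables
\[
\epsilon_i=e_i-R_{S\setminus\{i\}}Be_i,\qquad t_i=\epsilon_i^\dagger B\epsilon_i .
\]
They are independent of $\delta_i$. The vector $\epsilon_i$ minimizes $\epsilon^\dagger B\epsilon$ among vectors that are supported on $S\cup\{i\}$ and have $i$th entry one. Hence $1\le t_i\le b_1$ and $\|\epsilon_i\|^2\le b_1$. The MMSE of $x_i$ is $t_i-1$ if $i$ is erased, and $(t_i-1)/t_i$ otherwise. This gives
\begin{equation}\label{eq:Jt}
J(U)=\sum_i\E\,g(t_i),\qquad g(t)=(t-1)\Big(q+\frac pt\Big).
\end{equation}
The function $g$ is increasing and $1$-Lipschitz on $[1,\infty)$. We let $V(U)$ be the average over the coordinates $i$ of $\Var(t_i)$. A sequence of precoders is \emph{self-averaging} if $V(U)\to0$.

The \emph{dimension cost} of a normalized error $d$ at SNR $\gamma$ is
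\begin{equation}\label{eq:n}
n(\gamma,d)=\frac{1-d}{p}+\frac{q(1-d)^2}{p\,[(1+p\gamma)d-1]}
=\frac{(1-d)\,[(1+\gamma)d-1]}{(1+p\gamma)d-1}.
\end{equation}
We allow any $\gamma>-1$ with $\gamma\ne0$, and take $d$ in the interval
\[
\mathcal I_\gamma=\Big(\frac1{1+p\gamma},\ \max\Big\{1,\frac1{1+\gamma}\Big\}\Big].
\]
On $\mathcal I_\gamma$ the cost is convex, is positive in the interior, and runs from $\infty$ to $0$. It is therefore strictly decreasing, and we denote its inverse by $d(\gamma,n)$. The uncoded error $d=q+p/(1+\gamma)$ has cost $n=1$.

Section~\ref{sec:avg} gives the construction and the converse. Section~\ref{sec:low} treats sources of low rank, and Section~\ref{sec:gen} treats general spectra.

\section{Average MMSE}\label{sec:avg}

\subsection{Precoders built from groups of eigenvalues}
For a probability measure $\mu$ on $[1,b_1]$, let $\tau(\mu)\in[1,b_1]$ be the unique solution of
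\begin{equation}\label{eq:tau}
\int\frac{t}{pb+qt}\,d\mu(b)=1,
\end{equation}
and put $\Phi(\mu)=g(\tau(\mu))$. The left side of \eqref{eq:tau} has derivative at least $p/b_1^2$ for $t\in[1,b_1]$. The limit in the next lemma is the familiar free probability formula. We prove it in Appendix~\ref{app:haar}, because we also need the statement on $V$.

\begin{lemma}\label{lem:haar}
Let $U$ be Haar distributed on $\mathbb U^n$. Suppose that the empirical distribution of the eigenvalues of $B$ is supported in a fixed interval $[1,b_1]$ and converges weakly to $\mu$. Then $J(U)/n\to\Phi(\mu)$ and $V(U)\to0$, both in mean.
\end{lemma}

A \emph{grouping} is a representation of the counting measure of $b_1,\dots,b_N$ as a finite sum $\sum_jN_j\mu_j$, with real $N_j>0$ and probability measures $\mu_j$. Define
\begin{equation}
\cP(\Lambda)=\inf_{\text{groupings}}\ \sum_jN_j\Phi(\mu_j).
\end{equation}
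At block length $m$, give group $j$ a number $\lfloor mN_j\mu_j(\{b\})\rfloor$ of the eigenvalues equal to $b$. Precode each group by its own Haar matrix, and send the boundedly many remaining components uncoded. By Lemma~\ref{lem:haar},
\begin{equation}\label{eq:ach}
J_\infty(\Lambda)\le\cP(\Lambda),
\end{equation}
and $\cP(\Lambda)$ is approached by a self-averaging sequence.

Groupings in which one extreme eigenvalue is shared by all groups will be central. Fix a \emph{pivot} $c\in\{b_1,b_N\}$, and put
\begin{equation}\label{eq:dk}
\mathcal K=\{k:b_k\ne c\},\qquad \gamma_k=\frac{b_k}{c}-1,\qquad d_k=1-\Big(1-\frac c{b_k}\Big)\pi_k .
\end{equation}
We have $\lambda_k^2/b_k-(c-1)^2/c=(b_k-1/c)(1-c/b_k)$. Thus \eqref{eq:Jpi} becomes
\begin{equation}\label{eq:Jc}
J(U)=J_c\big((d_k)\big):=\tr\Lambda-pN\frac{(c-1)^2}{c}-\sum_{k\in\mathcal K}\Big(b_k-\frac1c\Big)(1-d_k).
\end{equation}
The coefficients $b_k-1/c$ are positive. If $\lambda_N=0$ and $c=1$, then $\gamma_k=\lambda_k$, the MMSE of $w_k$ is $\lambda_kd_k$, and $J(U)=\sum_{k\in\mathcal K}\lambda_kd_k$.

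\begin{lemma}\label{lem:star}
Let $n_k\ge1$ for $k\in\mathcal K$, with $\sum_{k\in\mathcal K}n_k\le N$. Then there is a grouping of value $J_c\big((d(\gamma_k,n_k))\big)$. Its $k$th group has mass $1$ at $b_k$ and mass $n_k-1$ at $c$.
\end{lemma}

\pf The pivot has multiplicity $N-|\mathcal K|\ge\sum(n_k-1)$, so these groups can be formed. Any remaining mass at $c$ makes one further group.

Consider a group $\mu$ with $t=\tau(\mu)$. Put $\pi(b)=pb/(pb+qt)$ and $s=p+qt$. Then
\[
b-1-\frac{(b-1)^2}{b}\pi(b)=\frac sp\Big(1-\frac{s}{pb+qt}\Big).
\]
By \eqref{eq:tau}, this function integrates to $\Phi(\mu)$, and $\pi$ integrates to $p$. So both identities in \eqref{eq:Jpi} hold for groupings, and hence so does \eqref{eq:Jc}.

For the $k$th group, write $b=b_k$, $\gamma=\gamma_k$ and $D=pb+qt$. Then \eqref{eq:dk} gives $d=(pc+qt)/D$, so that
\[
1-d=\frac{p(b-c)}{D},\qquad (1+\gamma)d-1=\frac{qt(b-c)}{cD},\qquad (1+p\gamma)d-1=\frac{pq(b-c)(t-c)}{cD}.
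\]
Since $t\neq c$ lies between $c$ and $b$, these show that $d\in\mathcal I_\gamma$ and $n(\gamma,d)=t(b-c)/((t-c)D)$. On the other hand, \eqref{eq:tau} reads
\[
\frac{b-t}{D}=(n_k-1)\frac{t-c}{pc+qt}.
\]
Solving for $n_k$ gives the same expression. Hence $d=d(\gamma_k,n_k)$. \myqed

\subsection{The dimension inequality}
We now show that no precoder can reach the errors $d_k$ with fewer dimensions than these groups use.

\begin{theorem}\label{thm:dim}
[Dimension Inequality] For every $N$, every $U\in\mathbb U^N$ and either pivot, we have $d_k\in\mathcal I_{\gamma_k}$ for $k\in\mathcal K$, and
\begin{equation}\label{eq:dim}
\sum_{k\in\mathcal K}n(\gamma_k,d_k)\le N .
\end{equation}
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:main}
Let $f_1,\dots,f_N\in\mathbb C^r$ and $\varsigma\in\{1,-1\}$, and suppose that $\Gamma=\varsigma\sum_if_if_i^\dagger\succ-I$. Put
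\[
M=I+\varsigma\sum_i\delta_if_if_i^\dagger,\qquad Q=M^{-1},\qquad \bar Q=\E Q .
\]
For every deterministic Hermitian matrix $\beta$,
\begin{equation}\label{eq:main}
\frac1p\tr\big[(I+2\beta)(I-\bar Q)\big]-\frac1{pq}\Big(\tr\big[\beta\bar Q\beta(I+p\Gamma)\big]-\tr\beta^2\Big)+\frac{\rho}{pq}\le N,
\end{equation}
where $\rho=\frac12\E\|Q^{1/2}[\beta,M]Q^{1/2}\|_F^2\ge0$.
\end{lemma}

\pf The matrix $M$ is positive definite for every erasure pattern. Let $Q_i$ be $Q$ with $\delta_i$ set to zero, and put
\[
\theta_i=\frac1{1+\varsigma f_i^\dagger Q_if_i}>0,\qquad \nu_i=\varsigma f_i^\dagger\beta Q_if_i .
\]
These quantities are independent of $\delta_i$. The Sherman--Morrison formula gives
\[
Q=Q_i-\varsigma\delta_i\theta_iQ_if_if_i^\dagger Q_i,\qquad \delta_iQf_i=\delta_i\theta_iQ_if_i .
\]
Multiply the identity $I-Q=\varsigma\sum_i\delta_iQf_if_i^\dagger$ by $I$ and by $\beta$, and take expected traces. We obtain
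\begin{equation}\label{eq:m1}
\sum_i\E\theta_i=N-\frac1p\tr(I-\bar Q),\qquad \sum_i\E\theta_i\nu_i=\frac1p\tr\big[\beta(I-\bar Q)\big].
\end{equation}

Next, $\varsigma f_i^\dagger\beta Q\beta f_i=\varsigma f_i^\dagger\beta Q_i\beta f_i-\delta_i\theta_i|\nu_i|^2$. Multiply by $\delta_i-p$, take expectations, and sum over $i$. Since $\E M=I+p\Gamma$, this gives
\begin{equation}\label{eq:m2}
pq\sum_i\E\theta_i|\nu_i|^2=\tr\big[\beta\bar Q\beta(I+p\Gamma)\big]-\E\tr(\beta Q\beta M).
\end{equation}
In an eigenbasis of $M$, with eigenvalues $m_j$,
\begin{equation}\label{eq:m3}
\tr(\beta Q\beta M)-\tr\beta^2=\frac12\sum_{j,l}|\beta_{jl}|^2\frac{(m_j-m_l)^2}{m_jm_l}=\frac12\|Q^{1/2}[\beta,M]Q^{1/2}\|_F^2 .
\end{equation}
Substituting \eqref{eq:m1}--\eqref{eq:m3} into $\sum_i\E\,\theta_i|1-\nu_i|^2\ge0$ gives \eqref{eq:main}. \myqed

\noindent{\bf Proof of Theorem~\ref{thm:dim}:} All $\gamma_k$ have the same sign $\varsigma$. Let $F$ have columns $|\gamma_k|^{1/2}u_k$, $k\in\mathcal K$, and let $f_i^\dagger$ be its rows. Then $B=c(I+\varsigma FF^\dagger)$ and $\Gamma=\diag(\gamma_k)\succ-I$. The Woodbury identity gives $Q=I-\varsigma cF^\dagger R_SF$, so $\bar Q_{kk}=d_k$.

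We have $Q_{kk}\ge1/M_{kk}$, and $M_{kk}$ is nonconstant with mean $1+p\gamma_k$. Jensen's inequality gives $d_k>1/(1+p\gamma_k)$. Also $M\succeq I$ if $\varsigma=1$, and $M\succeq I+\Gamma$ if $\varsigma=-1$. Thus $d_k\in\mathcal I_{\gamma_k}$.

For $\beta=\diag(\beta_k)$, inequality \eqref{eq:main} reads
\begin{equation}\label{eq:ell}
\sum_{k\in\mathcal K}\ell(\gamma_k,d_k,\beta_k)+\frac\rho{pq}\le N,
\end{equation}
where
\[
\ell(\gamma,d,\beta)=\frac{(1+2\beta)(1-d)}{p}-\frac{\beta^2[(1+p\gamma)d-1]}{pq}.
\]
The maximum of $\ell$ over $\beta$ is $n(\gamma,d)$. It is attained at
\begin{equation}\label{eq:betaopt}
\beta=\frac{q(1-d)}{(1+p\gamma)d-1}.
\end{equation}
Choosing each $\beta_k$ in this way proves \eqref{eq:dim}. \myqed

\begin{remark}
Suppose $\lambda_N=0$, and prescribe for each nonzero eigenvalue a target $d_k\in\mathcal I_{\lambda_k}$ that is no larger than its uncoded error. The targets refer to averages over the $m$ copies. By Lemma~\ref{lem:star}, Theorem~\ref{thm:dim} and the convexity of $n$, they can be approached if and only if $\sum_kn(\lambda_k,d_k)\le N$. So \eqref{eq:dim} describes this part of the distortion region exactly.
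\end{remark}

\section{Sources with a Low Number of Degrees of Freedom}\label{sec:low}

\subsection{The water-filling solution}
Let $\Lambda$ have rank $r$, with $1\le r<N$. For a water level $\eta>0$ and $k\le r$, let $\beta_k\ge0$ solve
\begin{equation}\label{eq:wf1}
(1+p\lambda_k)\beta_k^2+2q\beta_k=q\max\{\lambda_k/\eta-1,\,0\},
\end{equation}
and put
\begin{equation}\label{eq:wf2}
d_k^*=\frac{\beta_k+q}{(1+p\lambda_k)\beta_k+q},\qquad
n_k^*=\frac{\lambda_k\beta_k(1+\beta_k)}{(1+p\lambda_k)\beta_k+q}.
\end{equation}
Substitution in \eqref{eq:n} shows that $n_k^*=n(\lambda_k,d_k^*)$, and that \eqref{eq:betaopt} holds for $(\lambda_k,d_k^*,\beta_k)$. As $\eta$ falls from $\lambda_1$ to $0$, the sum $\sum_kn_k^*$ increases continuously and strictly from $0$ to $\infty$. For $L>0$, define
\[
\cW(L)=\sum_{k\le r}\lambda_kd_k^*,\qquad\text{with $\eta$ chosen so that }\sum_{k\le r}n_k^*=L .
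\]

\begin{theorem}\label{thm:wf}
[Water-Filling of Dimensions] Let $\eta$, $\beta_k$ and $n_k^*$ correspond to $L=N$.

(a) Every $U\in\mathbb U^N$ satisfies
\begin{equation}\label{eq:stab}
J(U)\ge\cW(N)+\frac{p\eta}{2b_1^2}\sum_{k,l\le r}\lambda_k\lambda_l(\beta_k-\beta_l)^2\sum_i|u_{ik}|^2|u_{il}|^2 .
\end{equation}

(b) We have $\cW(N)\le J_\infty(\Lambda)\le\cW(N-r)$.

(c) If $n_r^*\ge1$, then
\[
J_\infty(\Lambda)=\cW(N).
\]
The optimum is approached by spreading the $m$ copies of each $w_k$, with a Haar matrix, over their own $mn_k^*+O(1)$ coordinates. The condition $n_r^*\ge1$ holds whenever
\begin{equation}\label{eq:cond}
pN\ge r\Big(1+\frac{1+\lambda_r}{\sqrt{p\lambda_r^3}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:cond} involves only the rank and the smallest nonzero eigenvalue. As $\lambda_r$ grows, it tends to the requirement that the expected number of received coordinates exceed the rank.
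\end{remark}

\pf (a) Use \eqref{eq:ell} with $c=1$ and the $\beta_k$ of \eqref{eq:wf1}. The function $d\mapsto\ell(\lambda_k,d,\beta_k)$ is affine and equals $n_k^*$ at $d_k^*$. If $\lambda_k>\eta$, its slope is $-\lambda_k/(p\eta)$ by \eqref{eq:wf1}. If $\lambda_k\le\eta$, it equals $(1-d)/p$, while $d_k^*=1$ and $n_k^*=0$. In both cases, for $d\le1$,
\[
\ell(\lambda_k,d,\beta_k)\ge n_k^*-\frac{\lambda_k}{p\eta}(d-d_k^*).
\]
Summing over $k$ gives $J(U)\ge\cW(N)+\eta\rho/q$.

To bound $\rho$, note that $Q\succeq I/b_1$ and $[\beta,\Gamma]=0$. By independence of the $\delta_i$,
\[
\rho\ge\frac1{2b_1^2}\E\Big\|\sum_i(\delta_i-p)[\beta,f_if_i^\dagger]\Big\|_F^2
=\frac{pq}{2b_1^2}\sum_i\sum_{k,l}(\beta_k-\beta_l)^2\lambda_k\lambda_l|u_{ik}|^2|u_{il}|^2 .
\]
This proves \eqref{eq:stab}.

(b) Passing to $\Lambda\otimes I_m$ leaves $\eta$ unchanged and multiplies $\cW$ by $m$. So (a) gives the lower bound. For the upper bound, take the allocation for $L=N-r$, add one to each $n_k^*$, and apply Lemma~\ref{lem:star} and \eqref{eq:ach}.

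(c) For $\lambda_k>\eta$, equation \eqref{eq:wf1} can be written as
\begin{equation}\label{eq:mono}
\lambda_k\Big(\frac q\eta-p\beta_k^2\Big)=\beta_k^2+2q\beta_k+q .
\end{equation}
Hence $\beta_k^2<q/(p\eta)$, and $\beta_k$ is a strictly increasing function of $\lambda_k>\eta$. Moreover,
\[
n_k^*-1=\frac{(\lambda_k\beta_k-1)(\beta_k+q)}{(1+p\lambda_k)\beta_k+q}.
\]
So $n_k^*\ge1$ exactly when $\lambda_k\beta_k\ge1$. In particular, $n_r^*\ge1$ implies $n_k^*\ge1$ for all $k\le r$. Lemma~\ref{lem:star} and \eqref{eq:ach} then give $J_\infty\le\cW(N)$.

Finally, suppose $n_r^*<1$, so that $\beta_r<1/\lambda_r$. By \eqref{eq:wf1},
\[
\frac{q\lambda_r}{\eta}<\frac{1+p\lambda_r}{\lambda_r^2}+\frac{2q}{\lambda_r}+q=\frac{(1+\lambda_r)(1+q\lambda_r)}{\lambda_r^2}.
\]
Therefore $\beta_k^2<q/(p\eta)<(1+\lambda_r)^2/(p\lambda_r^3)$ for every $k$. Since $pn_k^*\le1+\beta_k$ and $\sum_kn_k^*=N$, condition \eqref{eq:cond} fails. \myqed

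\subsection{Discussion}
The last term of \eqref{eq:stab} penalizes every coordinate that is shared by components of different variance. The separation used in (c) is therefore necessary for near optimality, in this quantitative sense.

\begin{corollary}\label{cor:dft}
[DFT-like Precoders Are Suboptimal] Suppose $n_r^*\ge1$. For every $m$, and every $U\in\mathbb U^{mN}$ whose entries have equal modulus,
\[
\frac{J(U)}m\ge J_\infty(\Lambda)+\frac{p\eta}{2Nb_1^2}\sum_{k,l\le r}\lambda_k\lambda_l(\beta_k-\beta_l)^2 .
\]
The gap does not depend on $m$, and it is positive unless $\lambda_1=\dots=\lambda_r$.
\end{corollary}

\pf Apply \eqref{eq:stab} to $\Lambda\otimes I_m$, with $\sum_i|u_{ik}|^2|u_{il}|^2=1/(mN)$. Distinct eigenvalues have distinct $\beta_k$, by \eqref{eq:mono}. \myqed

The corollary covers every assignment of the eigenvalues to the columns of a DFT or Hadamard matrix. The next example shows that the cost of full mixing is not bounded by any constant factor.

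\begin{example}
Let $N\ge3$, $p=1/N$ and $\Lambda=\diag(A,A/N,0,\dots,0)$, and let $A\to\infty$. Take $n_1=N-1$ and $n_2=1$ in Lemma~\ref{lem:star}. Then $d_1\to1/N$ and $d_2\to q$, so $\limsup J_\infty/A\le2/N$.

For a single Haar block, \eqref{eq:tau} is equivalent to $\sum_kpb_k/(pb_k+qt)=1$. Thus $qt/A$ tends to the positive root $s$ of $p/(p+s)+p^2/(p^2+s)=1$, which is $s=p^{3/2}$. The Haar error $Ng(t)$ is asymptotic to $A/\sqrt N$. In the limit it is at least $\sqrt N/2$ times the optimum.
\end{example}

\subsection{Linear encoders with a power constraint}
The converse does not depend on unitarity. Let $w$ now have covariance $\diag(\lambda_1,\dots,\lambda_r)\succ0$. Suppose $m$ copies are mapped to $mN$ channel inputs by an arbitrary matrix, with total power at most $mP$. We use the convention $n(0,1)=0$.

\begin{corollary}\label{cor:lin}
The MMSE per copy is at least the value of the convex program
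\[
\inf\Big\{\sum_k\lambda_kd_k:\ a_k\ge0,\ \sum_ka_k\le P,\ \sum_kn(a_k,d_k)\le N\Big\}.
\]
If the program has a minimizer whose costs $n(a_k,d_k)$ all lie in $\{0\}\cup[1,\infty)$, then this value is approached as $m\to\infty$.
\end{corollary}

\pf First let $m=1$. Write $x=F\Lambda^{-1/2}w$, and apply Lemma~\ref{lem:main} with $\varsigma=1$ to the rows of $F$. The power is $\tr\Gamma$ and the MMSE is $\tr\Lambda\bar Q$. Work in an eigenbasis of $\bar Q$, with eigenvalues $d_1\le\dots\le d_r$, and let $a_k$ be the diagonal entries of $\Gamma$ in that basis. If $a_k=0$ then $d_k=1$.

For $\beta$ diagonal in this basis, \eqref{eq:main} is again \eqref{eq:ell}, with $\gamma_k=a_k$. Hence $\sum_kn(a_k,d_k)\le N$, as in the proof of Theorem~\ref{thm:dim}. The rearrangement inequality for traces gives $\tr\Lambda\bar Q\ge\sum_k\lambda_kd_k$.

The cost is jointly convex in $(a,d)$, because
\[
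n(a,d)=\frac{1-d}{p}+\frac qp\cdot\frac{(d^{-1/2}-d^{1/2})^2}{pa+1-1/d}.
\]
The last fraction is the square of a nonnegative convex function divided by a positive concave function. Averaging over the copies therefore extends the bound to every $m$.

For attainment, discard the components of cost zero and scale the others to variances $a_k$. Pad with zeros and apply Lemma~\ref{lem:star}. \myqed

\subsection{Learning curves}
When $p\to0$ with $pN$ fixed, the model becomes Gaussian process regression with i.i.d.\ inputs. Let $\varphi_1,\varphi_2,\dots$ be i.i.d.\ feature vectors with $\E\varphi\varphi^\dagger=\Lambda$. The learning curve at unit noise is \cite{SH}
\[
\mathcal E(L)=\E\tr\Big[\Lambda\Big(I+\sum_{j\le L}\varphi_j\varphi_j^\dagger\Big)^{-1}\Big].
\]
Lower bounds on $\mathcal E$ are due to Micchelli and Wahba, Plaskota, and Opper and Vivarelli. Sollich and Halees \cite{SH} review them and study how good a bound based only on the eigenvalues can be. The following bound is optimal to leading order for every spectrum.

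\begin{corollary}\label{cor:gp}
For $\eta>0$ and $\lambda_k>\eta$, let $\beta_k>0$ solve $(1+\beta_k)^2+L\lambda_k\beta_k^2=\lambda_k/\eta$. For every feature distribution,
\begin{equation}\label{eq:gp}
\mathcal E(L-1)\ge\sum_{\lambda_k\le\eta}\lambda_k+\eta\Big(\sum_{\lambda_k>\eta}(1+\beta_k)^2-L\Big).
\end{equation}
Fix $a_1,\dots,a_r>0$. Let the eigenvalues be $a_k/m$, each repeated $m$ times, and let $L/m\to\alpha>0$. Then, for suitable $\eta$ and suitable feature distributions, the two sides have the same limit as $m\to\infty$.
\end{corollary}

\pf Let $Q$ and $Q'$ be the inverses formed from $L$ and $L-1$ samples. Let $\beta$ be diagonal, with $\beta_k=0$ when $\lambda_k\le\eta$. Put $\theta=1/(1+\varphi_L^\dagger Q'\varphi_L)$ and $\nu=\varphi_L^\dagger\beta Q'\varphi_L$. By exchangeability, the steps \eqref{eq:m1}--\eqref{eq:m3} give
\begin{gather*}
L\,\E\theta=L-\tr(I-\bar Q),\qquad L\,\E\theta\nu=\tr\big[\beta(I-\bar Q)\big],\\
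L\,\E\theta|\nu|^2\le L\tr(\beta^2\Lambda\bar Q')-\tr\big[\beta^2(I-\bar Q)\big].
\end{gather*}
Use $\E\theta|1-\nu|^2\ge0$ and $\bar Q\preceq\bar Q'$. With $d_k=\bar Q'_{kk}$, we get
\[
\sum_k\big[(1+\beta_k)^2(1-d_k)-L\lambda_k\beta_k^2d_k\big]\le L .
\]
The $k$th term equals $(1+\beta_k)^2-\lambda_kd_k/\eta$ if $\lambda_k>\eta$. Otherwise it is at least $\lambda_k(1-d_k)/\eta$. This proves \eqref{eq:gp}.

For sharpness, take $\eta=\eta'/m$, let $\beta_k$ denote the limiting roots, and put
\[
d_k=\frac{1+\beta_k}{1+\beta_k+\alpha a_k\beta_k},\qquad \kappa_k=\alpha a_k\beta_kd_k .
\]
By continuity we can choose $\eta'$ with $\sum_k\kappa_k=\alpha$. For $a_k>\eta'$ we have $\kappa_k=(1+\beta_k)^2-a_kd_k/\eta'$, so the right side of \eqref{eq:gp} tends to $\sum_ka_kd_k$.

Choose positive probabilities that tend to $\kappa_k/\alpha$. With the $k$th probability, let $\varphi$ be an isotropic Gaussian vector in the $k$th block of $m$ coordinates, scaled so that $\E\varphi\varphi^\dagger=\Lambda$. If $\kappa_k>0$, the Marchenko--Pastur theorem \cite{MP} shows that the normalized error in this block tends to the positive root of
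\[
\frac1d=1+\frac{\alpha a_k}{1+\alpha a_kd/\kappa_k}.
\]
This root is $d_k$. If $\kappa_k=0$, the normalized error is at most $1=d_k$. \myqed

\section{General Eigenvalue Distributions}\label{sec:gen}

\subsection{Special cases}
The second pivot in Theorem~\ref{thm:dim} lets us drop the rank condition when there are few distinct eigenvalues.

\begin{theorem}\label{thm:three}
[Three Distinct Eigenvalues] If $\Lambda$ has at most three distinct eigenvalues, then
\[
J_\infty(\Lambda)=\cP(\Lambda)=\min_{c\in\{b_1,b_N\}}\ \min\Big\{J_c\big((d(\gamma_k,n_k))\big):\ n_k\ge1,\ \sum_{k\in\mathcal K}n_k\le N\Big\}.
\]
\end{theorem}

\pf By Lemma~\ref{lem:star} and \eqref{eq:ach}, it suffices to bound $J(U)/m$ from below by the last expression, for every $U\in\mathbb U^{mN}$. Let $\bar\pi_k$ and $\bar d_k$ be the averages of $\pi$ and $d$ over all components with eigenvalue $\lambda_k$. Put $n_k=n(\gamma_k,\bar d_k)$. Theorem~\ref{thm:dim} and convexity give $\sum_{k\in\mathcal K}n_k\le N$, and \eqref{eq:Jc} gives $J(U)/m=J_c((\bar d_k))$.

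It remains to choose the pivot so that all $n_k\ge1$. Now $n_k\ge1$ means $\bar d_k\le q+p/(1+\gamma_k)$. By \eqref{eq:dk}, this is the condition $\gamma_k(\bar\pi_k-p)\ge0$.

Since $H/b_1\preceq R_S\preceq H/b_N$, we have $\bar\pi_1\ge p\ge\bar\pi_N$. So the extreme eigenvalue that is not the pivot always satisfies the condition. If there is a middle eigenvalue, choose $c=b_N$ when its $\bar\pi$ is at least $p$, and $c=b_1$ otherwise. \myqed

Let $\mu_\Lambda$ be the empirical distribution of $b_1,\dots,b_N$. By Lemma~\ref{lem:haar}, a single Haar precoder has limiting error $N\Phi(\mu_\Lambda)$.

\begin{theorem}\label{thm:haar}
[When Haar Precoding Is Optimal] We have $J_\infty(\Lambda)=N\Phi(\mu_\Lambda)$ if and only if $\Lambda$ has at most two distinct eigenvalues.
\end{theorem}

\pf With one eigenvalue, $J$ does not depend on $U$. With two, the inner minimum in Theorem~\ref{thm:three} is attained at $n_k=N/|\mathcal K|$, by convexity. All groups in Lemma~\ref{lem:star} then have distribution $\mu_\Lambda$.

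Suppose there are at least three. Let $\zeta(b,t)=t/(pb+qt)$ and $t_0=\tau(\mu_\Lambda)$. For a signed measure $\omega$ of total mass zero on three of the atoms, put
\[
Z(t)=\int\zeta\,d\mu_\Lambda,\qquad Y(t)=\int\zeta\,d\omega .
\]
At $t=t_0$, the functions $1,\zeta,\partial_t\zeta$ of $b$ span the polynomials of degree at most two in $1/(pb+qt_0)$. So we can choose $\omega$ with $Y(t_0)=-Z'(t_0)$ and with $Y'(t_0)$ as large as we wish.

Let $t(s)=\tau(\mu_\Lambda+s\omega)$ for small $s$. Differentiating $Z(t)+sY(t)=1$ gives
\[
t'(0)=1,\qquad t''(0)=-\frac{Z''(t_0)+2Y'(t_0)}{Z'(t_0)}.
\]
Since $Z'>0$ and $g'>0$, a large $Y'(t_0)$ makes $(g\circ t)''(0)$ negative. The grouping with the two groups $\mu_\Lambda\pm s\omega$, each of size $N/2$, then has value below $N\Phi(\mu_\Lambda)$ for small $s\neq0$. Now apply \eqref{eq:ach}. \myqed

\subsection{Self-averaging precoders}
For an arbitrary spectrum, we have a converse with an explicit error term.

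\begin{theorem}\label{thm:gen}
For every $\Lambda$, every $m$ and every $U\in\mathbb U^{mN}$,
\begin{equation}\label{eq:gen}
\frac{J(U)}{m}\ge\cP(\Lambda)-\frac{Nb_1^{9/2}}{p}\sqrt{V(U)} .
\end{equation}
Hence $\cP(\Lambda)$ is the smallest limiting error of a self-averaging sequence of precoders. In the definition of $\cP$, it suffices to use groups with at most two distinct eigenvalues.
\end{theorem}

We use two lemmas, which are proved in the appendices. They are stated for a generic dimension $N$.

\begin{lemma}\label{lem:loo}
Let $\tau_i=1/\E[1/t_i]$, $T=\diag(\tau_i)$ and $G=(pB+qT)^{-1}$. Then the numbers $\varepsilon_i=|G_{ii}-1/\tau_i|$ satisfy
\[
\frac1N\sum_i\varepsilon_i\le b_1^{3/2}\sqrt{V(U)} .
\]
\end{lemma}

\begin{lemma}\label{lem:ds}
Let $A\succ0$ have eigenvalues $a_k$, and let $D=\diag(s_i)\succeq0$. There is a doubly stochastic matrix $(P_{ik})$ such that, for every $i$,
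\[
\big[(A+D)^{-1}\big]_{ii}\le\sum_k\frac{P_{ik}}{a_k+s_i}.
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:gen}:} Apply Lemma~\ref{lem:ds} to $A=pB$ and $D=qT$ in dimension $mN$. Let $\mu_i$ put mass $P_{ik}$ at the $k$th eigenvalue of $B$. The measures $\mu_i$, each with size $1/m$, form a grouping. Hence $\sum_i\Phi(\mu_i)\ge m\cP(\Lambda)$. Moreover,
\[
\int\frac{\tau_i}{pb+q\tau_i}\,d\mu_i(b)\ge\tau_iG_{ii}\ge1-b_1\varepsilon_i .
\]
The derivative bound after \eqref{eq:tau} gives $\tau(\mu_i)\le\tau_i+b_1^3\varepsilon_i/p$. Since $g(t)=qt-p/t+p-q$ and $\E t_i\ge\tau_i$,
\[
\E g(t_i)\ge g(\tau_i)\ge\Phi(\mu_i)-b_1^3\varepsilon_i/p .
\]
Summing over $i$, and using \eqref{eq:Jt} and Lemma~\ref{lem:loo}, proves \eqref{eq:gen}. Attainment was shown with \eqref{eq:ach}.

For the last claim, fix $t$. The measures on the eigenvalues with $\tau(\mu)=t$ form the intersection of a simplex with the hyperplane \eqref{eq:tau}. The extreme points of this polytope have at most two atoms, and $\Phi$ is constant on it. \myqed

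\section{Conclusions}
For sources with a low number of degrees of freedom, we have found the best unitary precoder for the Gaussian erasure channel in the limit of long blocks. Each component has an additive cost in channel dimensions. The optimal precoder allocates the dimensions by water-filling and keeps unequal components apart. Full mixing is optimal only for spectra with at most two distinct eigenvalues.

Two questions remain open. The first is whether $J_\infty(\Lambda)=\cP(\Lambda)$ for every spectrum. We have proved this under the condition of Theorem~\ref{thm:wf}(c), and for at most three distinct eigenvalues. In the other cases, Theorem~\ref{thm:gen} shows that any improvement on $\cP$ would need leave-one-out errors with nonvanishing fluctuations. The second is the exact minimizer at a fixed block length, where our results give lower bounds only.

\appendices

\section{Proofs of Lemmas~\ref{lem:loo} and~\ref{lem:haar}}\label{app:haar}

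\noindent{\bf Proof of Lemma~\ref{lem:loo}:} Block inversion gives
\[
R_Se_i=\delta_i\epsilon_i/t_i,\qquad (I-R_SB)e_i=(1-\delta_i)\epsilon_i .
\]
Since $(\epsilon_i,t_i)$ is independent of $\delta_i$, we have $\bar R_{ii}=p/\tau_i$. For the same reason, the matrix $X=I-\bar R(pB+qT)/p$ has columns
\[
Xe_i=q\,\E\big[(1-\tau_i/t_i)\,\epsilon_i\big].
\]
The map $t\mapsto1/t$ is $1$-Lipschitz on $[1,\infty)$, so
\[
\|Xe_i\|\le b_1^{3/2}\,\E\big|1/\tau_i-1/t_i\big|\le b_1^{3/2}\sqrt{\Var(t_i)} .
\]
Finally, $G-\bar R/p=XG$ and $\|G\|\le1$. Thus $\sum_i\varepsilon_i\le\sqrt N\|X\|_F\le Nb_1^{3/2}\sqrt{V(U)}$. \myqed

\noindent{\bf Proof of Lemma~\ref{lem:haar}:} We first show that the variance of $t_i$, taken over both $U$ and $S$, tends to zero.

Fix $S$. The variational description of $t_i$ and the bound $\|\epsilon_i\|^2\le b_1$ show that $t_i$ is $2b_1^2$-Lipschitz in $U$ for the Frobenius norm. A real $L$-Lipschitz function of a Haar matrix in $\mathbb U^n$ has variance at most $CL^2/n$, with $C$ absolute \cite[Ch.~5]{Meckes}. So the conditional variance of $t_i$ given $S$ is $O(1/n)$.

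By permutation invariance, the conditional mean is a function $h(k)$ of $k=|S\setminus\{i\}|$. Let $\Sigma$ be the Schur complement in $B$ of the block indexed by $S\setminus\{i\}$. Then $I\preceq\Sigma\preceq b_1I$. Adding a new index $j$ to $S$ lowers $t_i$ by $|\Sigma_{ij}|^2/\Sigma_{jj}$. These decrements sum to at most $b_1^2$, so
\[
0\le h(k)-h(k+1)\le\frac{b_1^2}{n-1-k}.
\]
Since $h$ is bounded and $k/n\to p<1$ in probability, $\Var h(k)\to0$. This proves the claim, and in particular $\E V(U)\to0$.

Let $\bar t_n$ be the mean of $t_i$ over $U$ and $S$, which does not depend on $i$. Then $\E|\tau_i-\bar t_n|\le b_1^2\,\E|t_i-\bar t_n|\to0$. By the resolvent identity,
\[
\big|\tr G-\tr(pB+q\bar t_nI)^{-1}\big|\le\sum_i|\tau_i-\bar t_n| .
\]
Together with Lemma~\ref{lem:loo}, this gives
\[
\frac1n\tr(pB+q\bar t_nI)^{-1}-\frac1{\bar t_n}\to0 .
\]
So every limit point of $\bar t_n$ solves \eqref{eq:tau}, and $\bar t_n\to\tau(\mu)$. Now \eqref{eq:Jt} and the Lipschitz property of $g$ give $J(U)/n\to\Phi(\mu)$ in mean. \myqed

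\section{Proof of Lemma~\ref{lem:ds}}
The doubly stochastic matrices form a compact convex set. By the minimax theorem and continuity, it suffices to prove the following for each positive diagonal matrix $W=\diag(w_i)$: some doubly stochastic $P$ satisfies
\begin{equation}\label{eq:ds}
\tr\big[W(A+D)^{-1}\big]\le\sum_{i,k}\frac{w_iP_{ik}}{a_k+s_i}.
\end{equation}
We use a stationarity argument of the kind applied to determinants by Fiedler \cite{Fiedler}. The right side depends only on the eigenvalues of $A$. So we may replace $A$ by a maximizer of the left side over its unitary orbit.

Put $X=(A+D)^{-1}W(A+D)^{-1}\succ0$. Differentiation along the orbit gives $[A,X]=0$. Hence $A=Y\diag(a_k)Y^\dagger$ and $X=Y\diag(\chi_k)Y^\dagger$ for some unitary $Y$. Since $W=(A+D)X(A+D)$, the matrix
\[
O=W^{-1/2}(A+D)Y\diag(\chi_k)^{1/2}
\]
is unitary. Its entries are $O_{ik}=w_i^{-1/2}(a_k+s_i)Y_{ik}\chi_k^{1/2}$. Thus $P_{ik}=|O_{ik}|^2$ is doubly stochastic, and
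\[
\sum_{i,k}\frac{w_iP_{ik}}{a_k+s_i}=\sum_{i,k}\chi_k(a_k+s_i)|Y_{ik}|^2=\tr\big[X(A+D)\big]=\tr\big[W(A+D)^{-1}\big].
\]
This proves \eqref{eq:ds}. \myqed

\end{document}
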